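# Hitting and packing the maximal cliques of circular-arc graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *clique transversal* of a graph is a set of vertices meeting every maximal clique, and a *clique-independent set* is a family of pairwise disjoint maximal cliques. The problems Clique Transversal and Clique Independence ask for such a set of size at most $k$ and such a family of size at least $k$, respectively.

Both problems are solvable in polynomial time on Helly circular-arc graphs (Guruswami and Pandu Rangan, 2000) and on circular-arc graphs with no induced octahedron (Durán, Lin, Mera, and Szwarcfiter, 2006 and 2008). Their complexity on arbitrary circular-arc graphs was left open. We determine it for both problems. We show that:

- Clique Transversal is NP-complete on circular-arc graphs, even on proper ones,
- Clique Independence is NP-complete and W[1]-hard on circular-arc graphs; it can be solved in time $n^{O(k)}$, and this exponent is optimal under the Exponential Time Hypothesis (ETH),
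- Clique Independence is solvable in polynomial time on proper circular-arc graphs, and on every class of circular-arc graphs with polynomially many maximal cliques.

Our algorithms describe each maximal clique by an odd set of points of the circle.

## 1. Introduction

Covering and packing the maximal cliques of a graph $G$ gives two classical parameters. The *clique transversal number* $\tau_c(G)$, studied by Erdős, Gallai, and Tuza [10] among others, is the least size of a vertex set meeting every maximal clique. The *clique independence number* $\alpha_c(G)$ is the largest number of pairwise disjoint maximal cliques. Computing $\tau_c$ is NP-hard on split graphs [4] and on cocomparability, planar, and line graphs [11]. On comparability graphs both parameters can be computed in polynomial time [2].

We study these parameters in the following classes:

- *circular-arc graphs*, whose vertices can be represented by arcs of a circle so that adjacency corresponds to intersection,
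- *proper circular-arc graphs*, which have such a model with no arc inside another,
- *Helly circular-arc graphs*, which have such a model with the arcs of each clique sharing a point.

Guruswami and Pandu Rangan [11] gave polynomial-time algorithms for both parameters on Helly circular-arc graphs. Durán, Lin, Mera, and Szwarcfiter [8, 9] made them faster. They also obtained polynomial-time algorithms for circular-arc graphs with no induced $\overline{3K_2}$, where $\overline{pK_2}$ denotes the complement of a matching with $p$ edges.

Graphs in these two subclasses have polynomially many maximal cliques. In contrast, $\overline{pK_2}$ is a proper circular-arc graph with $2^p$ maximal cliques, most of which have no common point. Even checking a proposed transversal is then nontrivial; on weakly chordal graphs this check is coNP-complete [17]. The papers [8, 9, 11] leave both problems open for arbitrary circular-arc graphs, and to our knowledge they have remained open since.

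### 1.1. Our results

Given a graph $G$ and an integer $k$, Clique Transversal asks whether $\tau_c(G)\le k$, and Clique Independence asks whether $\alpha_c(G)\ge k$.

**Theorem 1.1.** *Clique Transversal is NP-complete on circular-arc graphs. It remains NP-complete on proper circular-arc graphs with no three pairwise non-adjacent vertices.*

**Theorem 1.2.** *On circular-arc graphs:*

1. *Clique Independence is NP-complete, and it is W[1]-hard when parameterized by $k$.*
2. *Assuming ETH, it cannot be solved in time $f(k)n^{o(k)}$ for any computable function $f$.*

*Both statements hold even for inputs with no induced $\overline{kK_2}$.*

We complement Theorem 1.2 with three algorithms.

**Theorem 1.3.** *On $n$-vertex circular-arc graphs, Clique Independence can be solved:*

1. *in time $n^{O(k)}$,*
2. *in time polynomial in $n$ and the number of maximal cliques,*
3. *in polynomial time if the graph is a proper circular-arc graph.*

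Thus the two problems have different complexities on proper circular-arc graphs, unless P = NP.

A graph with no induced $\overline{pK_2}$ has $n^{O(p)}$ maximal cliques [3]. Hence Theorem 1.3.(2) computes $\alpha_c$ for such circular-arc graphs in time $n^{O(p)}$, which extends the case $p=3$ from [8] to every $p$. By Theorem 1.2, the linear dependence of the exponent on $p$ is necessary under ETH.

### 1.2. Related techniques

Our description of maximal cliques starts from the known fact that more than half of any family of pairwise intersecting arcs share a point; see Hardin [12]. The fractions $j/(2j+1)$ that arise from this description also govern the clique complexes studied by Adamaszek and Adams [1]. The algorithm for proper graphs uses the standard propagation method for monotone constraints [13]. The intermediate problem in Section 7 is a variant of Grid Tiling with inequalities, due to Marx and Sidiropoulos [14].

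### 1.3. The structure of the paper

- Section 2 fixes the notation.
- Section 3 describes maximal cliques, and families of disjoint maximal cliques, by points of the circle.
- Section 4 proves Theorem 1.3 and shows that Clique Transversal is in NP on circular-arc graphs.
- Section 5 introduces the graphs used in both reductions.
- Sections 6 and 7 prove Theorems 1.1 and 1.2, respectively.

## 2. Preliminaries

### 2.1. Graphs and complexity

Graphs are finite, simple, and non-empty. We write $[q]=\{1,\dots,q\}$. A vertex is *universal* if it is adjacent to all other vertices. A clique $K$ is maximal exactly when every vertex outside $K$ has a non-neighbour in $K$.

The Clique problem asks whether a $q$-vertex graph has a clique of size $h$. It is NP-complete and W[1]-hard with respect to $h$ [7]. Under ETH it has no $f(h)q^{o(h)}$-time algorithm for computable $f$ [5].

### 2.2. Circular-arc models

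A model of a circular-arc graph can be computed in polynomial time [15], and so can a proper model if one exists [6]. In Sections 3 and 4 we fix a model of an $n$-vertex graph $G$ on the circle $\mathbb R/\mathbb Z$. As usual, we may assume that the arcs are closed, that none is the whole circle, and that all $2n$ endpoints are distinct.

A *lift* of a vertex is an interval $[l,r]\subset\mathbb R$ with $r-l<1$ that projects onto its arc. The *gap* of this lift is the open interval $(r,l+1)$. Vertices $u$ and $w$ are non-adjacent if and only if the gap of a lift of $w$ contains a lift of $u$. In a proper model, the left endpoints and the right endpoints order the lifts in the same way.

Let $P\subset\mathbb R$ consist of the left endpoints of lifts for which the next endpoint to the right is a right endpoint. Then $P+1=P$ and $|P\cap[0,1)|\le n$. Every non-empty intersection of lifts contains a point of $P$, because it begins with a left endpoint and ends with a right endpoint.

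For $p\in P$, let $R(p)$ be the largest right endpoint of a lift whose left endpoint is at most $p$. The function $R$ is non-decreasing and satisfies $R(p+1)=R(p)+1$. An interval $[p,p']$ is contained in some lift if and only if $p'\le R(p)$.

## 3. Maximal cliques of circular-arc graphs

### 3.1. Frames

**Definition 3.1.** Let $j\ge0$. A *$j$-frame* is a strictly increasing sequence $x=(x_i)_{i\in\mathbb Z}$ of points of $P$ with $x_{i+2j+1}=x_i+1$. Its *windows* are the intervals $W_i=[x_i,x_{i+j}]$. We denote by $K(x)$ the set of vertices that have a lift containing a window. The frame is *reduced* if, for every $i$, some lift contains $x_i,\dots,x_{i+j}$ and no other term of $x$.

A $j$-frame marks $2j+1\le n$ points on the circle, and $K(x)$ consists of the arcs containing a majority of them. In particular, $K(x)$ is a clique.

**Lemma 3.2.** *Every maximal clique $K$ equals $K(x)$ for some reduced frame $x$.*

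*Proof.* Let $\pi$ be a probability distribution on $K$. Of any two distinct arcs of $K$, one contains the left endpoint of the other. Every arc also contains its own left endpoint. Hence
$$\sum_{u,v\in K}\pi(u)\pi(v)\,[\,u\text{ contains the left endpoint of }v\,]\ \ge\ \frac{1+\sum_u\pi(u)^2}{2}\ >\ \frac12 .$$
So arcs of total weight greater than $1/2$ share a point, and therefore they share a point of $P/\mathbb Z$. By the minimax theorem, there is a rational distribution on $P/\mathbb Z$ that gives every arc of $K$ weight greater than $1/2$. Clearing denominators yields a multiset $X$ of points of $P/\mathbb Z$ such that every arc of $K$ contains more than half of $X$.

Take such an $X$ of minimum size. If $|X|$ were even, we could delete any element, so $|X|=2j+1$ for some $j\ge 0$. Lift $X$ to a non-decreasing sequence with $x_{i+2j+1}=x_i+1$.

We claim that, for every $i$, some lift of a vertex of $K$ contains exactly the terms with indices $i,\dots,i+j$. This is clear for $j=0$. Suppose $j\ge1$ and the claim fails for $i$. Delete from $X$ the two elements represented by $x_i$ and $x_{i+j}$.

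An arc containing at least $j+2$ elements keeps at least $j$ of them. An arc of $K$ containing exactly $j+1$ elements contains those with indices $m,\dots,m+j$, where $m\not\equiv i\pmod{2j+1}$. Such an arc loses at most one element. Thus every arc of $K$ contains a majority of the remaining $2j-1$ elements, contrary to minimality.

The claim gives $x_{i-1}<x_i$ for all $i$, so $x$ is a reduced frame. Since $K\subseteq K(x)$ and $K$ is maximal, $K=K(x)$. ∎

For reduced frames, maximality can be tested locally.

**Lemma 3.3.** *Let $x$ be a reduced $j$-frame. The clique $K(x)$ is maximal if and only if the following holds for every $i$:*

> **(M)** *Every gap that contains $W_i$, but contains neither $x_{i-1}$ nor $x_{i+j+2}$, contains a lift that contains $W_i$ or $W_{i+1}$.*

*Proof.* A vertex $w$ lies outside $K(x)$ exactly when the gap of a lift of $w$ contains at least $j+1$ terms of $x$. Suppose this gap contains precisely $x_i,\dots,x_m$, where $m\ge i+j$.

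If $m\ge i+j+2$, take a lift containing exactly $x_{i+1},\dots,x_{i+j+1}$. It lies in the gap, so $w$ has a non-neighbour in $K(x)$.

Otherwise the gap is of the kind considered in (M), and the only windows it can contain are $W_i$ and $W_{i+1}$. So $w$ has a non-neighbour in $K(x)$ exactly when the conclusion of (M) holds for this gap. ∎

In proper models the test is simpler.

**Lemma 3.4.** *Suppose the model is proper and $G$ has no universal vertex. If every window of a $j$-frame $x$ is contained in a lift, then $K(x)$ is maximal.*

*Proof.* Let $w\notin K(x)$, and let $[l,r]$ be a lift of $w$. Its gap contains some window $W_i$. We find a lift that contains $W_i$ and lies in this gap.

Since $x_{i+j}\in P$, the next endpoint after $x_{i+j}$ is the right endpoint of a lift $[l',r']$. We have $r'<l+1$. A lift containing $W_i$ ends no earlier than $r'$, so properness gives $l'\le x_i$. If $l'>r$, then $[l',r']$ is the required lift.

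Otherwise, let $[l'',r'']$ be the first lift starting after $r$. As $x_i$ is a left endpoint, $l'<l''\le x_i$. Hence $r''>r'$, and $[l'',r'']$ contains $W_i$. Since $w$ is not universal, some lift lies in $(r,l+1)$. That lift starts no earlier than $l''$, so it ends no earlier than $r''$. Thus $r''<l+1$. ∎

### 3.2. Disjoint cliques

We now show that the frames of disjoint cliques interleave regularly.

**Definition 3.5.** Let $k\ge2$ and $j\ge0$, and put $d=kj$ and $N=k(2j+1)$. A *$(k,j)$-scheme* is a sequence $(y_m)_{m\in\mathbb Z}$ of points of $P$ such that $y_{m+N}=y_m+1$ and
$$y_{m+d}\ \le\ R(y_m)\ <\ y_{m+d+1}\qquad\text{for all }m. \tag{1}$$
By (1), a scheme is strictly increasing. Its *strands* are the $j$-frames $(y_{r+ik})_{i\in\mathbb Z}$ for $r=0,\dots,k-1$.

**Lemma 3.6.**

1. *The strands of a scheme define pairwise disjoint cliques.*
2. *Any $k\ge2$ reduced frames that define pairwise disjoint cliques are, after reordering and shifting their indices, the strands of a $(k,j)$-scheme for some $j$.*

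*Proof.* The windows of the strands are the intervals $[y_m,y_{m+d}]$. A lift containing two of them would contain $y_m$ and $y_{m+d+1}$ for some $m$, contrary to (1). This proves statement (1).

For statement (2), suppose the $r$-th frame is a $j_r$-frame. For each term $p$ of this frame, let $\sigma(p)$ be the right end of its window starting at $p$.

Let $p\le p'$ be terms of different frames. Then $\sigma(p)<\sigma(p')$. Otherwise a lift containing $[p,\sigma(p)]$ would contain $[p',\sigma(p')]$, and its vertex would lie in both cliques. By symmetry, this also shows that different frames share no term.

Consequently, $\sigma$ is an increasing bijection of the union of the frames. Enumerate this union increasingly as $(y_m)$. There are integers $d$ and $N$ with $\sigma(y_m)=y_{m+d}$ and $y_{m+N}=y_m+1$ for all $m$.

On the $r$-th frame we have $\sigma^{2j_r+1}(p)=p+j_r$, so $j_r/(2j_r+1)=d/N$. Hence all $j_r$ equal one number $j$, and it follows that $N=k(2j+1)$ and $d=kj$.

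The set of indices $m$ belonging to one frame is invariant under shifts by $d$ and by $N$. It is therefore a union of residue classes modulo $\gcd(d,N)=k$. There are $k$ frames, so each occupies exactly one class.

The first inequality in (1) holds because the frames are reduced. If the second failed, one lift would contain both $[y_m,y_{m+d}]$ and $[y_{m+1},y_{m+d+1}]$, which are windows of different frames. This contradicts disjointness. ∎

## 4. Algorithms

### 4.1. Checking a transversal and finding $k$ disjoint cliques

**Lemma 4.1.** *Given $T\subseteq V(G)$, we can find in polynomial time a reduced frame defining a maximal clique disjoint from $T$, or conclude that $T$ is a clique transversal.*

We prove this together with the first part of Theorem 1.3.

*Proof of Lemma 4.1 and Theorem 1.3.(1).* We try all $j\le n$ and apply Lemmas 3.2, 3.3, and 3.6.

- For Lemma 4.1, we put $k=1$. We seek a reduced $j$-frame that satisfies (M) and has no window inside a lift of a vertex of $T$.
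- For Theorem 1.3.(1), we may assume $2\le k\le n$. We seek a $(k,j)$-scheme whose strands are reduced and satisfy (M).

After shifting indices, the first period of the sequence lies in $[0,1)$. So there are $k(2j+1)$ unknowns, each with at most $n$ possible values.

Arrange the unknowns in groups indexed by $e\in\mathbb Z_{2j+1}$. Group $e$ contains the term with index $ej \bmod (2j+1)$ from each of the $k$ frames. As $j$ is coprime to $2j+1$, the groups partition the unknowns. Increasing a term's index by $j$ increases its group number by $1$. Since $-2j\equiv1\pmod{2j+1}$, increasing the index by $1$ decreases the group number by $2$.

Each required condition involves only terms with indices
$$i-1,\quad i,\quad i+1,\quad i+j,\quad i+j+1,\quad i+j+2$$
for some $i$. This applies to monotonicity, to reducedness, to (M), to (1), and to avoiding $T$. If $i\equiv ej$, these terms lie in the groups $e-3,\dots,e+2$.

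Thus every condition concerns six cyclically consecutive groups, and a group has at most $n^k$ joint values. We guess the first five groups and go around the cycle by dynamic programming, remembering the last five. If there are fewer than six groups, we use exhaustive search. The running time is $n^{O(k)}$. ∎

In particular, Clique Transversal is in NP on circular-arc graphs.

### 4.2. Graphs with few maximal cliques

*Proof of Theorem 1.3.(2).* The $\mu$ maximal cliques can be listed in time polynomial in $n$ and $\mu$ [16]. For each of them, say $K$, apply Lemma 4.1 with $T=V(G)\setminus K$ to obtain a reduced frame defining $K$.

Fix $j$. Build a digraph whose nodes are all index shifts $x$ of the obtained $j$-frames with $x_0\in[0,2)$. There are at most $2n\mu$ nodes. Put $x\to x'$ if $x_i<x'_i$ and $R(x_i)<x'_{i+j}$ for all $i$. By periodicity, this can be checked in polynomial time. The digraph is acyclic.

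For $k\ge2$, consider a path $x^0\to\dots\to x^k$ with $x^k_i=x^0_{i+1}$ for all $i$. Setting $y_{r+ik}=x^r_i$ for $0\le r<k$ gives a $(k,j)$-scheme. Conversely, a scheme formed by the obtained frames gives such a path once its indices are shifted so that $y_0\in[0,1)$.

By Lemma 3.6, $\alpha_c(G)$ is the largest length of such a path over all $j$, or $1$ if there is none. Longest paths in acyclic digraphs can be computed in polynomial time. ∎

### 4.3. Proper circular-arc graphs

*Proof of Theorem 1.3.(3).* If $G$ has a universal vertex, then $\alpha_c(G)=1$. Otherwise fix a proper model. For $k\ge2$, Lemmas 3.2, 3.4, and 3.6 show that $\alpha_c(G)\ge k$ if and only if a $(k,j)$-scheme exists for some $j$ with $k(2j+1)\le n$.

Fix $k$ and $j$. It suffices to look for a scheme with $y_0,\dots,y_{N-1}\in[0,1)$. Initially set all these terms to the least point of $P\cap[0,1)$, and extend periodically. While (1) fails, apply one of the following rules, always moving a term together with its periodic copies:

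- if $y_{m+d}>R(y_m)$, move $y_m$ to the next point of $P$,
- if $R(y_m)\ge y_{m+d+1}$, move $y_{m+d+1}$ to the next point of $P$.

Reject if one of $y_0,\dots,y_{N-1}$ leaves $[0,1)$.

Let $y^*$ be a scheme of the required form. We check that $y\le y^*$ holds throughout. When the first rule applies, $R(y^*_m)\ge y^*_{m+d}\ge y_{m+d}>R(y_m)$, so $y^*_m>y_m$. When the second applies, $y^*_{m+d+1}>R(y^*_m)\ge R(y_m)\ge y_{m+d+1}$.

Hence rejection is correct. After at most $nN$ moves we either reject or obtain a scheme. ∎

## 5. Layered graphs

**Definition 5.1.** Let $L\ge5$ be odd. A *layered graph* has its vertices partitioned into *layers* $V_i$, $i\in\mathbb Z_L$. Each vertex $v$ carries two real numbers, its *entry* $s(v)$ and its *exit* $t(v)$. Vertices $u\in V_i$ and $v\in V_{i+1}$ *conflict* if $t(u)>s(v)$. Two distinct vertices are adjacent if and only if they do not conflict.

Only the relative order of entries and exits matters, so we may take them from any linearly ordered set.

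**Lemma 5.2.** *Let $G$ be a layered graph with $L$ layers.*

1. *$G$ is a circular-arc graph.*
2. *If, in each layer, the entries and the exits put the vertices in the same strict linear order, then $G$ is a proper circular-arc graph.*
3. *$G$ has no three pairwise non-adjacent vertices and no induced $\overline{(L+1)K_2}$.*

*Proof.* Let $m=(L-1)/2$, and rescale so that all entries and exits have absolute value less than $1/4$. On the circle $\mathbb R/L\mathbb Z$, represent $v\in V_i$ by the arc
$$[\,im-s(v),\ (i+1)m-t(v)\,].$$
Arcs of one layer share a point.

Consider $u\in V_i$ and $v\in V_{i'}$ with $i\ne i'$. Since $m$ is coprime to $L=2m+1$, we may name them so that $(i'-i)m\equiv e\pmod L$ for some $e\in[m]$. If $e<m$, both arcs contain $im+e+\frac12$. If $e=m$, then $i'=i+1$, and the arcs can meet only near $(i+1)m$. They do so exactly when $t(u)\le s(v)$. This proves (1).

Arcs of different layers are never nested. Within one layer, the arc of $u$ contains the arc of $v$ exactly when $s(u)\ge s(v)$ and $t(u)\le t(v)$. This proves (2).

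Conflicts occur only between consecutive layers and $L\ge5$, so they form no triangle. Consider two conflicts $uv$ and $u'v'$ with $u,u'\in V_i$, $v,v'\in V_{i+1}$, and $t(u)\ge t(u')$. Then $u$ also conflicts with $v'$. Hence an induced matching of conflicts has at most $L$ edges, which proves (3). ∎

A clique is *full* if it meets every layer. The next lemma controls the maximal cliques that are not full.

**Lemma 5.3.** *Let $a\in\mathbb Z_L$. Suppose $v_h\in V_{a+h}$ for $h\in[L-1]$, and $t(v_h)\le s(v_{h+1})$ for $h\in[L-2]$. Then every maximal clique $K$ disjoint from $V_a$ contains one of $v_1,\dots,v_{L-1}$.*

*Proof.* Suppose not. Then every $v_h$ conflicts with a vertex of $K$. We show by induction that $v_h$ conflicts with some $u_h\in K\cap V_{a+h+1}$. For $h=1$ this holds because $K$ avoids $V_a$.

Given $u_h$, every $w\in K\cap V_{a+h}$ satisfies
$$t(w)\le s(u_h)<t(v_h)\le s(v_{h+1}).$$
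So $v_{h+1}$ conflicts with no such $w$, and it must conflict with a vertex of $K\cap V_{a+h+2}$.

For $h=L-1$ we obtain a vertex of $K\cap V_a$, a contradiction. ∎

For a full clique $K$, put
$$y_i^-=\max\{t(v):v\in K\cap V_{i-1}\},\qquad y_i^+=\min\{s(v):v\in K\cap V_i\}.$$
Then $y_i^-\le y_i^+$. We call any numbers $y_i\in[y_i^-,y_i^+]$, $i\in\mathbb Z_L$, *cuts* of $K$.

**Observation 5.4.** *If $K$ is a full maximal clique with cuts $(y_i)$, then*
$$K\cap V_i=\{v\in V_i: s(v)\ge y_i,\ t(v)\le y_{i+1}\}\qquad\text{for all }i.$$

Indeed, the sets on the right together form a clique containing $K$.

## 6. Clique Transversal is NP-complete

We reduce from 3-SAT through a problem about words. For $a\in\mathbb Z_L$, let $\rho_a$ be the word $(a+1)(a+2)\cdots(a+L-1)$ over the alphabet $\mathbb Z_L$. A word *contains* another if the latter is a subsequence of it, not necessarily a contiguous one.

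> **Problem:** Rotations
> **Input:** An odd integer $L\ge5$ in unary, and non-empty sets $A_1,\dots,A_N\subseteq\mathbb Z_L$.
> **Question:** Can we choose $\chi_c\in A_c$ for $c\in[N]$ so that $\chi=\chi_1\cdots\chi_N$ contains $\rho_a$ for every $a\in\mathbb Z_L$?

### 6.1. Hardness of Rotations

**Lemma 6.1.** *Rotations is NP-hard.*

*Proof.* Given a 3-CNF formula, introduce a letter for every clause and a letter for every occurrence of a variable. Define words, called *patterns*, as follows.

- The pattern of a variable lists its positive occurrences and then its negative occurrences.
- The pattern of a clause consists of the letter of that clause.

If necessary, add an empty pattern so that the number $m$ of patterns is odd. Let $\ell\ge5$ be the least odd integer such that no pattern is longer than $\ell-2$. Pad every pattern at its end with new letters to length exactly $\ell-2$.

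Put $L=m\ell$. For $0\le h<m$, identify the letters of the $h$-th padded pattern, in order, with
$$h\ell+2,\ h\ell+3,\ \dots,\ h\ell+\ell-1 .$$
Let $Z$ be a word that lists each element of $\mathbb Z_L$ once, sorted by its residue $0,1,\dots,\ell-1$ modulo $\ell$.

The sequence $A_1,\dots,A_N$ has four parts.

1. Go through the unpadded variable patterns. For each occurrence $o$, in pattern order, write $\{o,C\}$ if $o$ is a positive occurrence in the clause $C$, and write $\{o\}$ otherwise.
2. Go through them again, now writing $\{o,C\}$ if $o$ is a negative occurrence in $C$, and $\{o\}$ otherwise.
3. Write the padding letters as singletons, in increasing order.
4. Write singletons spelling $m$ copies of $Z$.

Every choice of letters has the form $\chi=\chi'Z^m$. We first show that *$\chi$ contains all words $\rho_a$ if and only if $\chi'$ contains all padded patterns.*

Place a token at an integer $z$ and read $\chi$. Advance the token by one whenever the letter being read equals its position modulo $L$. Then $\chi$ contains $\rho_{z-1}$ exactly when the token ends at a position at least $z+L-1$.

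Reading $Z$ takes a token from anywhere in $[h'\ell,(h'+1)\ell)$ to exactly $(h'+1)\ell$. Hence a token lying in this interval after $\chi'$ finishes at $h'\ell+L$. So $\chi$ contains $\rho_{z-1}$ if and only if $h'\ell\ge z-1$.

Write $z=h\ell+e$ with $0\le h<m$ and $0\le e<\ell$. For $e\le1$ the last inequality always holds. For $e\ge2$ it says that $h'\ge h+1$, which means that $\chi'$ contains $(h\ell+e)\cdots(h\ell+\ell-1)$. The strongest of these conditions is the one for $e=2$, and it asks for the $h$-th padded pattern. This proves the equivalence.

The padding letters are supplied by part 3. It remains to show that the formula is satisfiable if and only if the choices in parts 1 and 2 can produce a word containing all unpadded patterns.

Take a satisfying assignment. For a true variable, choose clause letters wherever possible in its sets from part 1, and choose its occurrence letters in part 2. For a false variable, exchange the roles of the two parts. All patterns are then contained in the resulting word.

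Conversely, suppose all patterns are contained in the chosen word. Each clause letter $C$ is chosen from some set $\{o,C\}$; declare the literal of $o$ true. Suppose this is done for both a positive occurrence $o$ and a negative occurrence $o'$ of one variable. Then the letter $o$ can appear only in part 2, and the letter $o'$ only in part 1. This is impossible, since $o$ precedes $o'$ in the pattern of the variable. The declarations are therefore consistent, and they satisfy every clause. ∎

### 6.2. The reduction

Given an instance of Rotations, we build a layered graph $G$ with $L$ layers. Entries and exits are pairs of integers, ordered lexicographically. The entry and the exit of a vertex have the same first coordinate, called its *level*.

- For $0\le c\le N$, *spacer $c$* has level $2c+1$ and consists of $2L$ vertices. For $0\le h<2L$, its $h$-th vertex lies in $V_{h\bmod L}$ and has $s=t=(2c+1,h)$.
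- For $c\in[N]$, *row $c$* has level $2c$. It has two or three vertices in each layer $V_i$, with the following second coordinates of $(s,t)$:

| Layer | Vertices of row $c$ |
|---|---|
| $i\notin A_c$ | $(1,1),\ (2,2)$ |
| $i\in A_c$ | $(1,0),\ (2,1),\ (3,2)$ |

For $i\in A_c$, the vertex of type $(2,1)$ is the *key* $\kappa_{c,i}$. By Lemma 5.2, $G$ is a proper circular-arc graph with no three pairwise non-adjacent vertices. For a choice $\chi$, put $T_\chi=\{\kappa_{c,\chi_c}:c\in[N]\}$.

**Claim 6.2.** *Every clique transversal of $G$ of size at most $N$ equals $T_\chi$ for some choice $\chi$.*

*Proof.* For $w\in\{1,2\}$, let $K_{c,w}$ consist of the vertices $v$ with $t(v)\le(2c,w)\le s(v)$. This is a clique inside row $c$. In every layer it has a vertex with entry $(2c,w)$ and a vertex with exit $(2c,w)$. Every vertex outside $K_{c,w}$ conflicts with one of these, so the clique is maximal.

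A transversal of size at most $N$ therefore has exactly one vertex in each row and no other vertices. Its vertex in row $c$ belongs to $K_{c,1}\cap K_{c,2}$, which is the set of keys of that row. ∎

**Claim 6.3.** *$T_\chi$ is a clique transversal if and only if $\chi$ contains every $\rho_a$.*

*Proof.* Suppose $\chi$ contains every $\rho_a$, and let $K$ be a maximal clique.

If $K$ avoids a layer $V_a$, consider the keys of $T_\chi$ at positions spelling $\rho_a$. Their levels increase, so Lemma 5.3 shows that $K$ contains one of them.

Now let $K$ be full. For any choice of one vertex of $K$ from each layer, the levels are non-decreasing around the cycle of layers, so they are equal. Thus $K$ lies in a single level. This level is not a spacer: there $s=t$, so the same argument would force equal entries on distinct vertices. Hence $K$ lies in some row $c$. A key conflicts with no vertex of its own row, so $\kappa_{c,\chi_c}\in K$.

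For the converse, suppose $\chi$ does not contain $\rho_a$. Embed $\rho_a$ greedily: put $c_0=0$, and let $c_h$ be the least $c>c_{h-1}$ with $\chi_c=a+h$. Let $r\le L-1$ be the first index for which no such $c$ exists, and put $c_h=N+1$ for all $h\ge r$. Choose vertices as follows:

- for $1\le h<r$, two consecutive vertices $p_h\in V_{a+h}$ and $p'_h\in V_{a+h+1}$ of spacer $c_h-1$,
- consecutive vertices $p_r\in V_{a+r},\dots,p_{L-1}\in V_{a+L-1}$ of spacer $N$.

This is possible because every spacer runs twice through the layers. Along the list
$$p_1,p'_1,\dots,p_{r-1},p'_{r-1},p_r,\dots,p_{L-1},$$
the entries increase, and the layers advance weakly from $a+1$ to $a+L-1$. The layer $V_a$ is not used. Hence these vertices form a clique $Q$.

Consider a key $\kappa_{c,\chi_c}$, and write $\chi_c=a+h$ with $h\in[L]$.

If $c<c_{h-1}$, then $h\ge2$. The vertex $p_{h-1}$ lies in the preceding layer and has a higher level, so it conflicts with the key.

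Otherwise $c>c_{h-1}$, since $c_0=0$ and position $c_{h-1}$ carries a different letter when $h\ge2$. The greedy choice then gives $h<r$ and $c\ge c_h$. The vertex $p'_h$ lies in the next layer and has a lower level, so it conflicts with the key.

Thus every maximal clique containing $Q$ avoids $T_\chi$. ∎

*Proof of Theorem 1.1.* By Claims 6.2 and 6.3, $\tau_c(G)\le N$ if and only if the instance of Rotations is positive. The graph $G$ has $O(NL)$ vertices, so Lemma 6.1 gives NP-hardness. Membership in NP follows from Lemma 4.1. ∎

## 7. Clique Independence is NP-complete and W[1]-hard

We reduce from Clique. Let $H$ be a graph on the vertex set $[q]$, and let $2\le h\le q$ be the size of the clique sought.

### 7.1. A grid of inequalities

Consider a grid with rows $0,\dots,h+1$ and columns $1,\dots,2h$. The columns are ordered cyclically. Each cell has a set of *tiles*. A tile $\tau$ is a pair $(b,a)\in[q]^2$ equipped with two numbers $\alpha(\tau),\gamma(\tau)\in[q]$. We write $b(\tau)$ and $a(\tau)$ for its coordinates.

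For $u\in[h]$, the tiles are as follows.

| Row | Column | Tiles $(b,a)$ | $\alpha$ | $\gamma$ |
|---|---|---|---|---|
| $0$ | $2u-1$ | $a=1$ | $q$ | $q+1-b$ |
| $0$ | $2u$ | $a=1$ | $b$ | $1$ |
| $r\in[h]$ | $2u-1$ | $a=b$ if $r=u$; $ab\in E(H)$ if $r\ne u$ | $a$ | $a$ |
| $r\in[h]$ | $2u$ | all pairs | $a$ | $a$ |
| $h+1$ | $2u-1$ | $a=1$ | $q$ | $b$ |
| $h+1$ | $2u$ | $a=1$ | $q+1-b$ | $1$ |

A *solution* selects two tiles $\mathrm{in}_{r,c}$ and $\mathrm{out}_{r,c}$ from each cell $(r,c)$ so that:

- **(S1)** $\mathrm{in}_{r,c}\le\mathrm{out}_{r,c}$ in the lexicographic order,
- **(S2)** $\gamma(\mathrm{out}_{r,c})\le\alpha(\mathrm{in}_{r,c+1})$, with columns taken cyclically,
- **(S3)** $b(\mathrm{out}_{r,c})\le b(\mathrm{in}_{r+1,c})$ for $r\le h$.

A solution is *exact* if the two selected tiles coincide in every cell.

**Lemma 7.1.** *If $H$ has a clique of size $h$, then there is an exact solution. If there is a solution, then $H$ has a clique of size $h$.*

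*Proof.* Given a clique $\{z_1,\dots,z_h\}$, use $b=z_u$ in column $2u-1$ and $b=q+1-z_u$ in column $2u$. Use $a=z_r$ in each row $r\in[h]$. This is an exact solution.

Conversely, take a solution. By (S1) and (S3), the coordinate $b$ does not decrease along
$$\mathrm{in}_{0,c},\ \mathrm{out}_{0,c},\ \mathrm{in}_{1,c},\ \dots,\ \mathrm{out}_{h+1,c}.$$
Condition (S2) in rows $0$ and $h+1$ gives
$$b(\mathrm{out}_{0,2u-1})+b(\mathrm{in}_{0,2u})\ \ge\ q+1\ \ge\ b(\mathrm{out}_{h+1,2u-1})+b(\mathrm{in}_{h+1,2u}).$$
Hence, in each column $c$, all selected tiles from rows $1,\dots,h$ have the same first coordinate $b_c$.

In these rows, (S1) now gives $a(\mathrm{in}_{r,c})\le a(\mathrm{out}_{r,c})$. Together with the cyclic condition (S2), this shows that all selected tiles of row $r$ have the same second coordinate $a_r$. The definition of the tiles gives $a_u=b_{2u-1}$, and then $a_ra_u\in E(H)$ for $r\ne u$. ∎

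### 7.2. The reduction

Put $L=8h+1$ and $k=L+1$. For $0\le a,b\le q$, write
$$\langle b,a\rangle=\frac{b(q+1)+a}{(q+1)^2},$$
and let $X\subset(0,1)$ be the set of non-zero numbers of this form. For a tile $\tau=(b,a)$, write $\langle\tau\rangle=\langle b,a\rangle$. This encoding respects the lexicographic order. For $\theta\in[q]$, we have $\langle\tau\rangle<\langle\theta,0\rangle$ if $b(\tau)<\theta$, and $\langle\tau\rangle>\langle\theta,0\rangle$ otherwise.

We build a layered graph $G$ with $L$ layers and $k$ *zones* $z=-1,0,\dots,L-1$. Zone $z$ is the open interval $(z,z+1)$. Zone $r$ will simulate row $r$ of the grid. For a cell $(r,c)$, put $i(r,c)=4(c-1)+r \pmod L$. The vertices are as follows.

- *Long vertices.* For every zone $z$ and layer $i$, there is a vertex $\lambda_{z,i}\in V_i$ with $s=z+1$ and $t=z$.
- *In-vertices.* For every tile $\tau$ of a cell $(r,c)$, there is a vertex in layer $i(r,c)$ with $s=r+\langle0,\alpha(\tau)\rangle$ and $t=r+\langle\tau\rangle$.
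- *Out-vertices.* For every such tile, there is a vertex in layer $i(r,c)+3$ with $s=r+\langle\tau\rangle$ and $t=r+\langle0,\gamma(\tau)\rangle$.
- *Copy vertices.* For every zone $z$, every layer not reserved for in-vertices or out-vertices of that zone, and every $x\in X$, there is a vertex in that layer with $s=t=z+x$.
- *Ports.* For $0\le r\le h$, every column $c$, and every $\theta\in[q]$, there is a vertex in layer $i(r,c)+2=i(r+1,c)+1$ with $s=r+1+\langle\theta,0\rangle$ and $t=r+\langle\theta,0\rangle$.

In-vertices, out-vertices, and copy vertices are called *short*. Each has its entry and exit in the same zone.

Within zone $r\in\{0,\dots,h+1\}$, each column occupies four consecutive layers, of types in, copy, copy, out. One further copy layer separates the last column from the first. The ports are placed so that the following holds.

> **(P)** Ports with entry in zone $r$ occur only in the layers $i(r,c)+1$. Ports with exit in zone $r$ occur only in the layers $i(r,c)+2$.

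**Lemma 7.2.** *If there is an exact solution, then $\alpha_c(G)\ge k$.*

*Proof.* In each zone $z$ we choose a full clique $D_z$ of short vertices, one per layer.

If $z$ is a row of the grid, take the in-vertex and the out-vertex of each selected tile. In each copy layer, take the vertex whose entry equals the exit of the preceding chosen vertex. Condition (S2) ensures that there are no conflicts. In the other zones, take the copy vertices for one fixed $x\in X$. Extend $D_z$ to a maximal clique $K_z$.

Every $v\in K_z$ satisfies $s(v)>z$ and $t(v)<z+1$, since it does not conflict with $D_z$. Hence a long or short vertex belongs to at most one of these cliques. A port defined by $(r,c,\theta)$ can belong only to $K_r$ and $K_{r+1}$.

If $b(\mathrm{out}_{r,c})<\theta$, this port conflicts with the chosen out-vertex of the cell $(r,c)$, so it is not in $K_r$. Otherwise (S3) gives $b(\mathrm{in}_{r+1,c})\ge\theta$. Then the port conflicts with the chosen in-vertex of the cell $(r+1,c)$, so it is not in $K_{r+1}$. The $k$ cliques are therefore pairwise disjoint. ∎

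**Lemma 7.3.** *If $\alpha_c(G)\ge k$, then there is a solution.*

*Proof.* Fix $k$ pairwise disjoint maximal cliques.

*Step 1: all the cliques are full.* By Lemma 5.3, a maximal clique that is not full meets every full clique. So if one of our cliques is not full, none of them is. In that case each of them meets the full clique $\{\lambda_{0,i}:i\in\mathbb Z_L\}$. This is impossible, since that clique has only $L<k$ vertices.

*Step 2: the cliques are linearly ordered.* Let $K$ and $K'$ be two of the cliques, with cuts $(y_i)$ and $(y'_i)$. If $y_i\le y'_i$ and $y_{i+1}\ge y'_{i+1}$, then Observation 5.4 gives $K'\cap V_i\subseteq K$, a contradiction. Thus $y_i\le y'_i$ implies $y_{i+1}<y'_{i+1}$.

Going around the layers, we find that one sequence of cuts is strictly below the other everywhere. This holds for all choices of cuts. Hence the intervals $[y_i^-,y_i^+]$ of different cliques are disjoint, and the order does not depend on the choice. Name the cliques $K_{-1},\dots,K_{L-1}$ in increasing order, and let $(y^z_i)$ be arbitrary cuts of $K_z$.

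*Step 3: the cuts of $K_z$ lie in zone $z$ for $0\le z\le L-2$.* All exits are at least $-1$, so $y_i^{-1}\ge-1$ for every $i$. Suppose $y^z_i\ge z$ for every $i$. If $y^{z+1}_i\le z+1$ for some $i$, then Observation 5.4 puts $\lambda_{z,i}$ in both $K_z$ and $K_{z+1}$. By induction, $y^z_i>z$ for all $z\ge0$ and all $i$.

Similarly, all entries are at most $L$, so $y_i^{L-1}\le L$ for every $i$. Suppose $y_i^z\le z+1$ for every $i$. If $y^{z-1}_{i+1}\ge z$ for some $i$, then $\lambda_{z,i}$ lies in both $K_{z-1}$ and $K_z$. By downward induction, $y_i^z<z+1$ for all $z\le L-2$ and all $i$.

*Step 4: reading off the tiles.* Fix a row $r$ of the grid. Step 3 applies to both extreme choices of cuts of $K_r$. So in every layer, the smallest entry and the largest exit of $K_r$ lie in zone $r$. Each is attained by a short vertex of that zone or by a port. By (P), they cannot both be attained by ports in the same layer. Hence $K_r$ contains a short vertex of zone $r$ in every layer.

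Again by (P), the largest exit of $K_r$ in layer $i(r,c)$ is attained by an in-vertex. Let $\mathrm{in}_{r,c}$ be its tile. The smallest entry of $K_r$ in layer $i(r,c)+3$ is attained by an out-vertex. Let $\mathrm{out}_{r,c}$ be its tile.

The clique $K_r$ contains copy vertices in the two layers between these vertices. The absence of conflicts therefore gives $\langle\mathrm{in}_{r,c}\rangle\le\langle\mathrm{out}_{r,c}\rangle$, which is (S1). Condition (S2) follows in the same way, using the extra copy layer when $c=2h$.

Finally, suppose (S3) fails for $(r,c)$. Put $\theta=b(\mathrm{out}_{r,c})>b(\mathrm{in}_{r+1,c})$, and consider the port defined by $(r,c,\theta)$.

- Its entry lies above zone $r$. Its exit is below $r+\langle\mathrm{out}_{r,c}\rangle$, the smallest entry of $K_r$ in the next layer. So it conflicts with no vertex of $K_r$.
- Its exit lies below zone $r+1$. Its entry is above $r+1+\langle\mathrm{in}_{r+1,c}\rangle$, the largest exit of $K_{r+1}$ in the preceding layer. So it conflicts with no vertex of $K_{r+1}$.

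By maximality, the port belongs to both cliques, a contradiction. Hence (S3) holds. ∎

*Proof of Theorem 1.2.* By Lemmas 7.1–7.3, $H$ has a clique of size $h$ if and only if $\alpha_c(G)\ge k$. By Lemma 5.2, $G$ is a circular-arc graph with no induced $\overline{kK_2}$. It has $O(h^2q^2)$ vertices, it can be built in polynomial time, and $k=8h+2$.

The three lower bounds now follow from the corresponding bounds for Clique stated in Section 2.1. Membership in NP holds because the maximality and disjointness of $k$ given cliques can be checked in polynomial time. ∎
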